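\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\hbar}
\newcommand{\kl}{k^{\mathrm{loc}}}
\newcommand{\shb}{\mathscr{B}}
\newcommand{\shd}{\mathscr{D}}
\newcommand{\shl}{\mathscr{L}}
\newcommand{\shm}{\mathscr{M}}
\newcommand{\shn}{\mathscr{N}}
\newcommand{\sho}{\mathscr{O}}
\newcommand{\shr}{\mathscr{R}}
\newcommand{\Dh}{\shd^{\h}}
\newcommand{\Oh}{\sho^{\h}}
\newcommand{\Ot}{\sho^{t}}
\newcommand{\Oth}{\sho^{t,\h}}
\newcommand{\Xsa}{X_{\mathrm{sa}}}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\Derb}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\rh}{\mathrm{rh}}
\newcommand{\Cc}{{\C\mathrm{c}}}
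\newcommand{\op}{\mathrm{op}}
\newcommand{\rhb}{{\mathrm{R}\h}}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\rrho}{\mathrm{R}\rho_*}
\newcommand{\shom}{\mathscr{H}\!\mathit{om}}
\newcommand{\rhom}{\mathrm{R}\shom}
\newcommand{\ltens}{\otimes^{\mathrm{L}}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\THo}{TH}
\newcommand{\Solh}{\Sol_\h}
\newcommand{\THh}{\THo_\h}

\begin{document}

\title{A short proof of the Riemann-Hilbert correspondence
for $\shd[[\h]]$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Riemann-Hilbert correspondence for regular
holonomic $\shd[[\h]]$-modules, due to D'Agnolo, Guillermou and Schapira.
It is deduced from Kashiwara's classical theorem by a single adjunction,
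and the finiteness results it requires are proved directly.
\end{abstract}

\section*{Introduction}

Let $X$ be a complex manifold and $\h$ a formal parameter. D'Agnolo,
Guillermou and Schapira \cite[Theorem~5.4]{DGS11} proved that the solution
functor $\Solh$ is an anti-equivalence between regular holonomic complexes
of $\shd_X[[\h]]$-modules and constructible complexes over $\C[[\h]]$,
with a quasi-inverse $\THh$ defined by tempered holomorphic functions. In
this note we give a simpler proof of the same statement
(Theorem~\ref{th:RH}).

The argument of loc.\ cit.\ has three parts. Full faithfulness of $\Solh$
rests on a constructibility theorem, obtained with microsupports. Next,
$\THh(F)$ is shown to be cohomologically complete, by means of a special
resolution of $F$ and the tempered Dolbeault complex. Its coherence then
follows from a criterion of Kashiwara and Schapira
\cite[Theorem~1.6.4]{KS12}, whose proof uses their theory of projective
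systems of coherent modules. Finally, $\Solh(\THh(F))$ is computed by
duality with the de Rham functor. We know of no other proof. Further
operations on $\shd_X[[\h]]$-modules are studied in \cite{MMR12}, and a
correspondence with a holomorphic parameter is established in \cite{FMS21}.

We keep from \cite{KS12,DGS11} the idea of reducing modulo $\h$ by means of
cohomological completeness, and we shorten the route in two ways.

First, the finiteness theorems follow from one elementary remark: the
cohomology of a complete complex on an open set has no nonzero
$\h$-divisible submodule. Comparing a closed polydisc with its interior
then gives the coherence criterion, and comparing two concentric balls
gives constructibility.

Second, both functors are obtained by taking morphisms into one complex of
injective sheaves, so that they come with an adjunction. On modules killed
by $\h$ this is the classical adjunction, up to a shift. The two inversion
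formulas then follow together from Nakayama's lemma. No separate proof of
full faithfulness is needed, and no microsupport, duality theorem,
Dolbeault complex or special resolution appears.

We take for granted Kashiwara's correspondence without parameter
(Theorem~\ref{th:Ka}) and some classical facts on sheaves, which are stated
where they are used. We do not rely on any result of \cite{DGS11} or
\cite{KS12}. In particular, the coherence of the ring $\shd_X[[\h]]$ is
proved here.

\section*{Notations and conventions}

We write $\sho=\sho_X$, $\shd=\shd_X$, $k=\C[[\h]]$ and $\kl=\C((\h))$. For
a sheaf $\shn$ of $\C$-vector spaces, set
$\shn^\h=\prod_{n\ge0}\shn\h^n$. The right derived functor of
$(\cdot)^\h$ is denoted by $(\cdot)^\rhb$. Notations for derived
categories are those of \cite{KS90}. In particular, $\Derb_\Cc(k_X)$
consists of the bounded complexes whose cohomology sheaves have finitely
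generated stalks and are locally constant on the strata of a complex
analytic stratification.

For a complex $\shm$ of modules over a sheaf $\shr$ of $k$-algebras without
$\h$-torsion, let $\gr\shm$ be the mapping cone of $\h\colon\shm\to\shm$.
We identify it in $\Der(\shr)$ with $(\shr/\h\shr)\ltens_\shr\shm$, a
complex of modules killed by $\h$. By definition, $\Derb_\rh(\Dh)$ consists
of the $\shm\in\Derb_\coh(\Dh)$ such that $\gr\shm$ belongs to the category
$\Derb_\rh(\shd)$ of regular holonomic complexes.

A $k$-linear triangulated functor $\Phi$ satisfies
$\gr\Phi(\shm)\simeq\Phi(\gr\shm)$ if it is covariant, and
$\gr\Phi(\shm)\simeq\Phi(\gr\shm)[1]$ if it is contravariant. We call $u$
an \emph{isomorphism modulo $\h$} if $\gr(u)$ is an isomorphism in the
derived category. The morphisms of functors $\theta$ used below are defined
on complexes and commute with mapping cones. Hence $\theta_\shm$ is an
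isomorphism modulo $\h$ if and only if $\theta_{\gr\shm}$ is an
isomorphism.

\section{Complete sheaves (after \cite{KS12,DGS11})}

The content of this section comes from \cite[\S1.5]{KS12} and
\cite[\S2]{DGS11}. We include the proofs. Let $Y$ be a topological space or
the subanalytic site of Section~\ref{se:temp}.

\begin{definition}
An object $\shm\in\Der^+(k_Y)$ is cohomologically complete, or
\emph{complete} for short, if $\rhom_k(\kl_Y,\shm)=0$. A complex of modules
over a $k_Y$-algebra $\shr$ is complete if it is so over $k_Y$.
\end{definition}

Completeness is preserved by mapping cones, by restriction to an open set
$U$, by $\rsect(U;\cdot)$, by derived direct images, and by
$\rhom_\shr(\shn,\cdot)$ for $\shn\in\Derb(\shr)$. Indeed, each of these
operations commutes with $\rhom_k(\kl,\cdot)$.

\begin{lemma}\label{le:div}
Let $\shm\in\Der^+(k_Y)$ be complete.
\begin{itemize}
\item[\rm(i)] If $U$ is open and $P\subset H^j(U;\shm)$ is a $k$-submodule
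with $\h P=P$, then $P=0$.
\item[\rm(ii)] If $\gr\shm=0$, then $\shm=0$. Hence, between complete
objects, an isomorphism modulo $\h$ is an isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
(i) As $k$ is a principal ideal domain, $H^j(U;\shm)[-j]$ is a direct
summand of the complete object $\rsect(U;\shm)$. Therefore
$\Hom_k(\kl,P)=0$. Given $p_0\in P$, choose $p_n\in P$ with
$\h p_{n+1}=p_n$. Then $\h^{-n}\mapsto p_n$ defines a $k$-linear map
$\kl\to P$, so $p_0=0$.

(ii) Apply (i) to $P=H^j(U;\shm)$, for all $U$ and $j$.
\end{proof}

By a \emph{polydisc} we mean a compact polydisc with positive radii in a
chart of $X$. In a chart, $\shd$ is a direct sum of copies of $\sho$, and
cohomology on a compact set commutes with direct sums. So Cartan's
Theorem~B gives, for any polydisc $K$,
\begin{equation}\label{eq:B}
H^j(K;\sho)=H^j(K;\shd)=0\quad\text{for }j>0.
\end{equation}

\begin{lemma}\label{le:ext}
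\begin{itemize}
\item[\rm(i)] For $\shn\in\Der^+(\C_Y)$, the object $\shn^\rhb$ is complete.
\item[\rm(ii)] One has $\Oh\simeq\sho^\rhb$ and $\Dh\simeq\shd^\rhb$. In
particular, $\Dh$ is complete.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Set $E=\kl/\h k=\bigoplus_{n\ge0}\C\h^{-n}$. Then
$(\cdot)^\h\simeq\shom_\C(E_Y,\cdot)$, by
$\varphi\mapsto\sum_n\varphi(\h^{-n})\h^n$. Thus
\[
\rhom_k(\kl_Y,\shn^\rhb)\simeq\rhom_\C\bigl((\kl\otimes_kE)_Y,\shn\bigr)=0.
\]

(ii) Let $\shn$ be $\sho$ or $\shd$. Computing with an injective resolution,
we get $H^j(\shn^\rhb)_x\simeq\varinjlim_{U\ni x}H^j(U;\shn)[[\h]]$. For
$j>0$ this vanishes by \eqref{eq:B}, because the restriction from $U$ to
the interior of a polydisc $K\subset U$ factors through $K$.
\end{proof}

\section{Finiteness}

The element $\h$ lies in the Jacobson radical of $k$ and of each stalk of
$\Dh$. Moreover, $H^j(\gr\shm)=0$ implies that $\h$ is surjective on
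$H^j(\shm)$. So the usual Nakayama lemma gives:

\begin{lemma}\label{le:nak}
Let $\shm$ be a complex of modules over $\Dh$ or $k_X$ whose cohomology
sheaves have finitely generated stalks. If $H^j(\gr\shm)=0$, then
$H^j(\shm)=0$.
\end{lemma}

\subsubsection*{Coherence}

The next two statements are due to Kashiwara and Schapira
\cite[Chapter~1]{KS12}. For the first one we use the familiar local
criterion of flatness. Recall that for polydiscs $K'\subset K$ the ring
$\sho(K)$ is Noetherian \cite{Fr67}, and that $\sho(K')$ is flat over
$\sho(K)$. (By Theorems A and B, the relations over $K$ between finitely
many functions generate their relations over $K'$.)

\begin{proposition}\label{pr:ring}
The sheaf of rings $\Dh$ is left coherent.
\end{proposition}

\begin{proof}
(i) Let $K'\subset K$ be polydiscs, and set $A=\shd(K)[[\h]]$ and
$B=\shd(K')[[\h]]$. The graded ring of $\shd(K)$ for the order filtration
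is a polynomial ring over $\sho(K)$. Hence $\shd(K)$ and $A$ are left
Noetherian, and likewise $B$.

Let us check that $B$ is a flat right $A$-module, that is,
$\Tor_1^A(B,P)=0$ for $P$ finitely generated. By d\'evissage, we may assume
that $\h$ is either zero or injective on $P$. In the first case
\[
B\ltens_AP\simeq\shd(K')\ltens_{\shd(K)}P\simeq\sho(K')\ltens_{\sho(K)}P
\]
is concentrated in degree $0$. In the second case, the vanishing of
$\Tor_1^A(B,P/\h P)$ shows that $\h$ is surjective on the finitely
generated $B$-module $\Tor_1^A(B,P)$. This module is zero by Nakayama's
lemma.

(ii) Consider a morphism $u\colon(\Dh)^p\to\Dh$ defined near $x$. Its
entries belong to $A=\shd(K)[[\h]]$ for some polydisc $K$ centered at $x$.
Choose an exact sequence $A^q\to A^p\xrightarrow{u}A$. For $y\in\Int K$,
the stalk $(\Dh)_y$ is the filtrant inductive limit of the rings
$\shd(K')[[\h]]$, with $K'\subset K$ centered at $y$. It is flat over $A$
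by (i). Hence $(\Dh)^q\to(\Dh)^p\to\Dh$ is exact on $\Int K$.
\end{proof}

In the next proof we lift the generators of top degree, as one does over a
complete ring (compare \cite[\S2]{PSY15}). Step (i) is what makes this
possible for sheaves.

\begin{theorem}\label{th:coh}
Let $\shm\in\Der^+(\Dh)$ be complete, with $\gr\shm\in\Derb_\coh(\shd)$.
Then $\shm\in\Derb_\coh(\Dh)$.
\end{theorem}

\begin{proof}
It suffices to show that $\shm$ has coherent cohomology near each point
$x$, since boundedness then follows from Lemma~\ref{le:nak}. We shrink $X$
around $x$ when needed. Like any object of $\Derb_\coh(\shd)$, the complex
$\gr\shm$ is locally isomorphic to a bounded complex
\[
\shl=(\shl^a\to\cdots\to\shl^b)
\]
of free $\shd$-modules of finite rank (see \cite{Ka03}). We argue by
induction on the number of terms of $\shl$. If $\shl=0$, then $\shm=0$ by
Lemma~\ref{le:div}~(ii).

\smallskip\noindent
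(i) We claim that $H^{b+1}(\shm)_x=0$. Let $K$ be a polydisc centered at
$x$. By \eqref{eq:B} we have $H^{b+1}(K;\gr\shm)=0$, so $\h$ is surjective
on $H^{b+1}(K;\shm)$. The image $P$ of the restriction map
\[
H^{b+1}(K;\shm)\to H^{b+1}(\Int K;\shm)
\]
thus satisfies $\h P=P$, and $P=0$ by Lemma~\ref{le:div}~(i). Every germ at
$x$ comes from some $K$, so the claim follows.

\smallskip\noindent
(ii) By (i), the map $H^b(\shm)_x\to H^b(\gr\shm)_x$ is surjective. After
shrinking $X$, the classes in $H^b(X;\gr\shm)$ of the basis vectors of
$\shl^b=\shd^r$ therefore lift to
$H^b(X;\shm)=\Hom_{\Der(\Dh)}(\Dh[-b],\shm)$. We obtain a distinguished
triangle
\[
(\Dh)^r[-b]\xrightarrow{\ u\ }\shm\to\shm'\xrightarrow{+1}
\]
in which $\gr(u)$ is the inclusion $\shl^b[-b]\to\shl$. Then $\shm'$ is
complete by Lemma~\ref{le:ext}, and
$\gr\shm'\simeq(\shl^a\to\cdots\to\shl^{b-1})$. By induction $\shm'$ has
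coherent cohomology near $x$, and so has $\shm$ by
Proposition~\ref{pr:ring}.
\end{proof}

\subsubsection*{Constructibility}

Recall from \cite[\S8.4]{KS90} that for $G\in\Derb_\Cc(\C_X)$ and $x\in X$,
one has $\rsect(U;G)\isoto G_x$ for every sufficiently small open ball $U$
centered at $x$ in a given chart.

\begin{proposition}\label{pr:cons}
Let $F\in\Der^+(k_X)$ be complete, with $\gr F\in\Derb_\Cc(\C_X)$. Then
$F\in\Derb_\Cc(k_X)$.
\end{proposition}

\begin{proof}
(i) Let $U'\subset U$ be small balls centered at $x$. The restriction
$\rsect(U;F)\to\rsect(U';F)$ is an isomorphism modulo $\h$, hence an
isomorphism by Lemma~\ref{le:div}~(ii). Letting $U'$ shrink, we get
$\rsect(U;F)\isoto F_x$. Thus every stalk of $F$ is complete. It has
finitely generated cohomology by Theorem~\ref{th:coh}, applied to the
manifold reduced to a point. By Lemma~\ref{le:nak}, $F$ is bounded.

(ii) Take a stratification adapted to $\gr F$, and let $Z$ be the stratum
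through $x$. Since the $H^j(\gr F)|_Z$ are local systems of finite rank,
the morphism $\rsect(U;\gr F)\to(\gr F)_y$, which is an isomorphism for
$y=x$, remains so for $y\in Z$ near $x$. For such $y$ we get
$\rsect(U;F)\isoto F_y$, because both sides are complete. So the sheaves
$H^j(F)|_Z$ are constant near $x$.
\end{proof}

\section{Tempered functions}\label{se:temp}

\subsubsection*{The subanalytic site}

Let $\Xsa$ be the site of relatively compact subanalytic open subsets of
$X$, with finite coverings, and let $\rho\colon X\to\Xsa$ be the natural
morphism. We use the following facts on sheaves of $\C$-vector spaces
(see \cite{KS01} or \cite[\S1.1]{Pr08}). One has
$\rho^{-1}\rrho\simeq\mathrm{id}$, so that $\rrho$ is fully faithful. The
exact functor $\rho^{-1}$ has an exact left adjoint $\rho_!$, which
commutes with tensor products and takes a constant sheaf to the constant
sheaf with the same stalk.

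Let $\shr$ be a $\C_X$-algebra. It follows formally that $\rho_!$ and
$\rho^{-1}$ are also adjoint as functors between $\shr$-modules and
$\rho_!\shr$-modules, that $\rho^{-1}$ preserves products and injective
modules, and that
\begin{equation}\label{eq:adj}
\rho^{-1}\rhom_{\rho_!\shr}(\rho_!\shm,G)\simeq\rhom_\shr(\shm,\rho^{-1}G).
\end{equation}
Taking $\shr=k_X$ and $\shm=\kl_X$, we get:

\begin{lemma}\label{le:rho}
The functor $\rho^{-1}$ preserves completeness.
\end{lemma}

\subsubsection*{Kashiwara's theorem}

Let $\Ot\in\Derb(\rho_!\shd)$ be the complex of tempered holomorphic
functions of \cite{KS01}. It satisfies $\rho^{-1}\Ot\simeq\sho$. Set
\[
\Sol(\shn)=\rhom_\shd(\shn,\sho),\qquad
\THo(F)=\rho^{-1}\rhom_\C(\rrho F,\Ot).
\]
We use the classical correspondence of \cite{Ka84} in the following form.
See \cite[\S4.3]{KS16}, and also \cite[Theorem~4.5.5]{GS16} for (ii).

\begin{theorem}[Kashiwara]\label{th:Ka}
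\begin{itemize}
\item[\rm(i)] $\Sol$ and $\THo$ are mutually quasi-inverse equivalences
between $\Derb_\rh(\shd)^\op$ and $\Derb_\Cc(\C_X)$.
\item[\rm(ii)] For $\shn\in\Derb_\rh(\shd)$ one has
$\rhom_{\rho_!\shd}(\rho_!\shn,\Ot)\simeq\rrho\Sol(\shn)$.
\end{itemize}
\end{theorem}

\subsubsection*{Adding the parameter}

Set $\shb=\rho_!(\Dh)$. Since $\rho_!$ is exact, this $k$-algebra has no
$\h$-torsion, and $\shb/\h\shb\simeq\rho_!\shd$. Following \cite{DGS11},
set $\Oth=(\Ot)^\rhb$. It is a complex of $\shb$-modules through
$\shb\to\varprojlim_n\shb/\h^n\shb\simeq(\rho_!\shd)^\h$, and it is
complete by Lemma~\ref{le:ext}~(i). If $I$ is an injective resolution of
$\Ot$, then $\Oth$ is represented by $I^\h$, and
$\rho^{-1}(I^\h)\simeq(\rho^{-1}I)^\h$. With Lemma~\ref{le:ext}~(ii), this
gives
\begin{equation}\label{eq:Oth}
\gr\Oth\simeq\Ot\ \text{ in }\Der(\shb),\qquad
\rho^{-1}\Oth\simeq\sho^\rhb\simeq\Oh\ \text{ in }\Der(\Dh).
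\end{equation}

\section{Riemann-Hilbert correspondence}

For $\shm\in\Derb_\rh(\Dh)$ and $F\in\Derb_\Cc(k_X)$, set
\[
\Solh(\shm)=\rhom_{\Dh}(\shm,\Oh),\qquad
\THh(F)=\rho^{-1}\rhom_k(\rrho F,\Oth).
\]
These are the functors of \cite{DGS11}, where $\rrho$ is written $\rho_*$.
(A constructible sheaf is acyclic for $\rho_*$, since each open set of
$\Xsa$ is a finite union of open stars of an adapted triangulation, on
which the sheaf has no higher cohomology. See
\cite[Propositions~8.1.4 and~8.2.5]{KS90}.)

\subsubsection*{The adjunction}

Fix a bounded below complex $J$ of injective $\shb$-modules representing
$\Oth$. As $\shb$ is flat over $k$, the terms of $J$ are also injective as
sheaves of $k$-modules. For a complex $\shm$ of $\Dh$-modules and a complex
$G$ of $k_{\Xsa}$-modules, set
\[
S(\shm)=\shom_\shb(\rho_!\shm,J),\qquad T(G)=\rho^{-1}\shom_k(G,J).
\]
These functors preserve quasi-isomorphisms, and \eqref{eq:adj} and
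\eqref{eq:Oth} give
\[
\Solh\simeq\rho^{-1}\circ S,\qquad \THh\simeq T\circ\rrho.
\]
A morphism of complexes $\shm\to T(G)$ amounts to a $\shb$-linear morphism
$\rho_!\shm\otimes_kG\to J$, and so does a morphism $G\to S(\shm)$. Hence
the contravariant functors $S$ and $T$ are adjoint, on complexes and
therefore on the derived categories. The units are the evaluation maps
\[
\eta_\shm\colon\shm\to TS(\shm),\qquad \varepsilon_G\colon G\to ST(G).
\]

\begin{lemma}\label{le:zero}
Let $\shn\in\Derb_\rh(\shd)$, $F_0\in\Derb_\Cc(\C_X)$ and $G_0=\rrho F_0$,
and let $\h$ act on them by zero. Then
\[
S(\shn)[1]\simeq\rrho\Sol(\shn),\qquad T(G_0)[1]\simeq\THo(F_0),
\]
and $\eta_\shn$ and $\varepsilon_{G_0}$ are isomorphisms.
\end{lemma}

\begin{proof}
We use the standard change of rings for injective modules. The kernel
$J_0=\shom_\shb(\shb/\h\shb,J)$ of $\h\colon J\to J$ is a complex of
injective $\rho_!\shd$-modules. Since $\h$ is injective on $\shb$, it is
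surjective on $J$. Hence $J_0[1]\simeq\gr J\simeq\Ot$ in $\Der(\shb)$, and
thus also over the subring $\rho_!\shd$ of $\shb$.

A morphism to $J$ from a module killed by $\h$ takes its values in $J_0$.
So, on complexes killed by $\h$, the functors $S$ and $T$ and their
evaluation maps are equal to the adjoint functors
\[
S_0=\shom_{\rho_!\shd}(\rho_!(\cdot),J_0),\qquad
T_0=\rho^{-1}\shom_\C(\cdot,J_0)
\]
and their evaluation maps. The two formulas now follow from
Theorem~\ref{th:Ka}~(ii) and the definition of $\THo$. By
Theorem~\ref{th:Ka}~(i), they show that $S_0$ and $T_0$ restrict to
anti-equivalences between the full subcategories
$\Derb_\rh(\shd)$ of $\Der(\shd)$ and $\rrho\Derb_\Cc(\C_X)$ of
$\Der(\C_{\Xsa})$. The units of an adjunction between equivalences are
isomorphisms.
\end{proof}

\subsubsection*{The equivalence}

\begin{lemma}\label{le:finite}
\begin{itemize}
\item[\rm(i)] If $F\in\Derb_\Cc(k_X)$, then $\THh(F)\in\Derb_\rh(\Dh)$.
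\item[\rm(ii)] If $\shm\in\Derb_\rh(\Dh)$, then
$\Solh(\shm)\in\Derb_\Cc(k_X)$, and the natural morphism
$S(\shm)\to\rrho\rho^{-1}S(\shm)\simeq\rrho\Solh(\shm)$ is an isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
All the objects in question are obtained from $\Oth$ by applying $\rhom$
from a bounded complex, $\rho^{-1}$ and $\rrho$. They are therefore bounded
below and, in view of Lemma~\ref{le:rho}, complete.

(i) By Lemma~\ref{le:zero}, the complex
$\gr\THh(F)\simeq T(\rrho\gr F)[1]\simeq\THo(\gr F)$ is regular holonomic.
Apply Theorem~\ref{th:coh}.

(ii) Likewise, $\gr S(\shm)\simeq S(\gr\shm)[1]\simeq\rrho\Sol(\gr\shm)$.
Hence $\gr\Solh(\shm)\simeq\Sol(\gr\shm)$ is constructible, and
Proposition~\ref{pr:cons} applies. The morphism
$\mathrm{id}\to\rrho\rho^{-1}$ is an isomorphism on the essential image of
$\rrho$, which contains $\gr S(\shm)$. So it is an isomorphism on $S(\shm)$
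by Lemma~\ref{le:div}~(ii).
\end{proof}

\begin{theorem}[D'Agnolo, Guillermou and Schapira]\label{th:RH}
The functor
\[
\Solh\colon\Derb_\rh(\shd_X[[\h]])^\op\to\Derb_\Cc(\C[[\h]]_X)
\]
is an equivalence of categories, and $\THh$ is a quasi-inverse.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:finite}, both functors take their values in the stated
categories, and for $\shm\in\Derb_\rh(\Dh)$ and $F\in\Derb_\Cc(k_X)$ we
have natural morphisms
\begin{align*}
\eta_\shm&\colon\shm\to TS(\shm)\simeq\THh(\Solh(\shm)),\\
\rho^{-1}\varepsilon_{\rrho F}&\colon
F\to\rho^{-1}ST(\rrho F)\simeq\Solh(\THh(F)).
\end{align*}
They are isomorphisms modulo $\h$ by Lemma~\ref{le:zero}, applied to
$\shn=\gr\shm$ and $F_0=\gr F$. Their cones belong to $\Derb_\coh(\Dh)$ and
$\Derb_\Cc(k_X)$ respectively, and hence vanish by Lemma~\ref{le:nak}.
\end{proof}

\end{document}
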